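\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\surv}{\Omega_\infty}

\title{Time reversal and the speed of the vertex reinforced jump process on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Zeng found the threshold between positive and null speed for the time changed vertex reinforced jump process, and for its jump chain, on a Galton--Watson tree without leaves. We give a short proof of their theorem by reversing trajectories. The proof needs no second moment of the offspring law and gives null speed at the threshold. It also shows that, in its original time scale, the transient process always has positive speed.
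\end{abstract}

\section{Introduction and results}

Fix $c>0$ and a locally finite graph. The vertex reinforced jump process VRJP$(c)$ is the continuous time process $(Y_t)_{t\ge0}$ which, given its past, jumps to each neighbour $y$ of its current position at rate
\[
L_y(t):=c+\int_0^t\one_{\{Y_s=y\}}\,ds .
\]
It can be observed with two other clocks. The time change of Sabot and Tarr\`es~\cite{ST},
\[
Z_s:=Y_{D^{-1}(s)},\qquad D(t):=\sum_x\big(L_x(t)^2-c^2\big),
\]
turns it into a mixture of Markov jump processes. Counting jumps gives the discrete time process $(\eta_n)_{n\geq0}$, where $\eta_n$ is the position after $n$ jumps.

Davis and Volkov~\cite{DV02,DV04} proved that the process is recurrent on $\mathbb Z$, and that both recurrence and transience occur on trees. Collevecchio~\cite{Col} obtained a positive speed and a central limit theorem for VRJP$(1)$ on the $3$-ary tree. Basdevant and Singh~\cite{BS} located the transition on Galton--Watson trees, and asked whether a transient VRJP always has positive speed.

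Let $T$ be a Galton--Watson tree with root $\rho$, offspring law $(q_k)_{k\ge0}$ and mean $b\in(1,\infty)$. Write $\surv$ for the event that $T$ is infinite, and $|x|$ for the distance from $\rho$ to $x$. The process starts at $\rho$. Let $A$ have the inverse Gaussian density
\[
\frac{c}{\sqrt{2\pi a^3}}\exp\Big(-\frac{c^2(a-1)^2}{2a}\Big),\qquad a>0,
\]
and put $\mu(c):=\e[A^{1/2}]$ and $\xi_r:=\e[A^{-r}]$, which is finite for every real $r$.

\begin{thm}[Basdevant and Singh {\cite[Theorem 1.1]{BS}}]\label{thm:BS}
Almost surely on $\surv$, the VRJP$(c)$ visits every vertex infinitely often if $b\mu(c)\le1$, and every vertex finitely often if $b\mu(c)>1$.
\end{thm}

We assume throughout that $b\mu(c)>1$, and study the speeds
\[
v(Y):=\lim_{t\to\infty}\frac{|Y_t|}{t},\qquad
v(Z):=\lim_{s\to\infty}\frac{|Z_s|}{s},\qquad
v(\eta):=\lim_{n\to\infty}\frac{|\eta_n|}{n}.
\]
On a finite tree all three are zero. Our purpose is to prove the following result.

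\begin{thm}\label{thm:main}
Suppose that $b\mu(c)>1$.
\begin{enumerate}
\item[(1)] The limits $v(Z)$ and $v(\eta)$ exist almost surely, and are deterministic on $\surv$.
\item[(2)] Let $q_0=0$. If $q_1\xi_{1/2}<1$, then $v(Z)>0$ and $v(\eta)>0$. If $q_1\xi_{1/2}\ge1$, then $v(Z)=v(\eta)=0$.
\end{enumerate}
\end{thm}

\begin{rmk}
This is the main theorem of Chen and Zeng~\cite[Theorem 2]{CZ}, except that their part (2) assumes $\sum_kk^2q_k<\infty$ and excludes the case $q_1\xi_{1/2}=1$. They also compute the exponent of growth of $|\eta_n|$ in the null regime, which we do not consider.
\end{rmk}

We derive Theorem~\ref{thm:main} from an exact relation between the three speeds. Let $\hp$ be the law of the VRJP$(c)$ on the \emph{unimodular} Galton--Watson tree. In this tree the root has $k+1$ children with probability proportional to $q_k/(k+1)$, and all other vertices reproduce according to $(q_k)$.

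\begin{thm}\label{thm:formula}
Suppose that $b\mu(c)>1$; leaves are allowed. Almost surely on $\surv$ the three speeds exist and are deterministic, $0<v(Y)<\infty$, and, with $1/\infty=0$,
\[
v(Z)=\frac{v(Y)}{2\,\he\big[L_\rho(\infty)\,\big|\,\surv\big]},\qquad
v(\eta)=\frac{v(Y)}{\he\big[\sum_{y\sim\rho}L_y(\infty)\,\big|\,\surv\big]} .
\]
\end{thm}

\begin{rmk}
This answers the question of~\cite{BS} for Galton--Watson trees. In particular $q_1\xi_{1/2}>1$ does not imply $v(Y)=0$, a point left open in~\cite{CZ}. The slowdown of $Z$ and $\eta$ comes entirely from their clocks.
\end{rmk}

The proof in~\cite{CZ} adapts Aid\'ekon's work~\cite{Aid08} on random walk in random environment (RWRE). It separates the well branched parts of the tree from the long pipes, compares the walk in a pipe with a one dimensional RWRE, and applies large deviation estimates to the latter. We replace these steps by one observation: \emph{on the unimodular tree, the local times of $Y$ look the same from the current position as from the starting point.} Since $D'(t)=2L_{Y_t}(t)$, the mean rate of the clock $D$ then tends to $2\he[L_\rho(\infty)]$. When $q_0=0$ the root has at least two ways to infinity, with independent conductances $V$ and $V'$. So the question becomes whether $(V+V')^{-1/2}$ is integrable, and the recursion satisfied by $V$ decides this in a few lines.

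Path reversal was used to study speeds on Galton--Watson trees by Aid\'ekon~\cite{Aid14} for the biased walk, and by Qian and Xiao~\cite{QX} for Dirichlet environments. Theirs are the arguments closest to ours. They construct an invariant measure for the environment seen from the particle, whereas an identity at finite times suffices here. Apart from textbook facts, we use only two results without proof: Theorem~\ref{thm:BS} and the mass transport principle~\eqref{eq:mtp}.

Section~\ref{sec:rwre} derives the reversal identity and the RWRE representation from the density of a trajectory. Section~\ref{sec:speed} proves Theorem~\ref{thm:formula} and then Theorem~\ref{thm:main}. The two moment estimates on $V$ are proved in the Appendix.

\section{Time reversal and RWRE on Galton--Watson trees}\label{sec:rwre}

In the first two subsections $T$ is a fixed locally finite tree, and $P_x^T$ is the law of the process started at $x$. A process that explodes is killed at that moment; this will not happen on our random trees. We write $\pa x$ for the parent of $x\ne\rho$, and $T_x$ for the subtree formed by $x$ and its descendants.

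\subsection{Density of a trajectory and its reversal}

A trajectory $\gamma$ is a nearest neighbour path $x_0,\dots,x_n$ together with holding times $s_0,\dots,s_n>0$. We associate with it
\[
\ell_x:=\sum_{k:\,x_k=x}s_k,\qquad L_x:=\sqrt{c^2+\ell_x},\qquad
\Lambda:=\sum_{\text{edges }\{x,y\}}(L_xL_y-c^2).
\]
If $Z$ follows $\gamma$, then $L$ is the field of local times of $Y$ at the corresponding instant. The next formula is known; see~\cite[Section 3.3]{Zeng}.

\begin{lem}\label{lem:density}
Under $P^T_{x_0}$, the trajectory of $Z$ up to time $s=s_0+\dots+s_n$ has density
\[
w(\gamma)=2^{-n}e^{-\Lambda}\prod_{x\ne x_n}\frac{c}{L_x}
\]
with respect to $ds_0\cdots ds_{n-1}$.
\end{lem}

\begin{proof}
Since $D'(t)=2L_{Y_t}(t)$, the process $Z$ jumps from $x$ to $y$ at rate $L_y/(2L_x)$, evaluated at the current local times. The density is the product of the rates of the $n$ jumps, times the exponential of minus the integrated total rate. This integral does not depend on the clock. It equals $\Lambda$, because $\frac{d}{dt}\sum_{\{x,y\}}(L_xL_y-c^2)=\sum_{y\sim Y_t}L_y(t)$.

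In the product, the denominator $L_x$ of a departure from $x$ cancels the numerator of the next arrival at $x$. Besides $2^{-n}$, there remain a factor $c$ for each visited vertex other than $x_0$, and a factor $1/L_x$ for each visited vertex $x\ne x_n$. For unvisited vertices, $c/L_x=1$.
\end{proof}

\begin{lem}\label{lem:reversal}
For all vertices $x,z$, all $t>0$ and all measurable $g\ge0$,
\[
E^T_x\int_0^t\one_{\{Y_s=z\}}\,g(L(s))\,ds=E^T_z\int_0^t\one_{\{Y_s=x\}}\,g(L(s))\,ds .
\]
\end{lem}

\begin{proof}
The elapsed time $s=\sum_y(L_y(s)-c)$ is a function of $L(s)$, so we may absorb the cutoff into $g$ and take $t=\infty$. Passing to the clock of $Z$, the left side becomes
\[
\sum_{n\geq0}\ \sum_{x=x_0,\dots,x_n=z}\int g(L)\,\frac{w(\gamma)}{2L_{x_n}}\,ds_0\cdots ds_n,
\qquad\text{where}\quad
\frac{w(\gamma)}{2L_{x_n}}=\frac{e^{-\Lambda}}{2^{n+1}c}\prod_{y}\frac{c}{L_y}.
\]
The integrand depends only on $n$ and $L$. It is therefore unchanged when $\gamma$ is run backwards, which exchanges $x$ and $z$.
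\end{proof}

On finite graphs, this symmetry is also visible in the isomorphism theorem of Bauerschmidt, Helmuth and Swan~\cite{BHS}.

\subsection{Mixture of Markov jump processes}

The following form of the representation of~\cite{ST} appears in~\cite[Theorem 3]{CZ}. We check it directly.

\begin{lem}\label{lem:rwre}
Let $\omega=(A_x)_{x\ne\rho}$ be independent copies of $A$. Given $\omega$, let $P^\omega$ be the law of the Markov process started at $\rho$ that jumps from $\pa x$ to $x$ at rate $A_x/2$, and from $x$ to $\pa x$ at rate $1/(2A_x)$. The average of $P^\omega$ is the law of $Z$ under $P^T_\rho$.
\end{lem}

\begin{proof}
Under $P^\omega$, a trajectory from $\rho$ to $x_n$ has density
\[
2^{-n}\prod_{x\ne\rho}A_x^{\one\{x_n\in T_x\}}\exp\Big(-\frac12\big(A_x\ell_{\pa x}+\ell_x/A_x\big)\Big).
\]
Use the identity $\int_0^\infty a^{-3/2}e^{-(\alpha^2a+\beta^2/a)/2}\,da=\sqrt{2\pi}\,e^{-\alpha\beta}/\beta$ and its image under $a\mapsto1/a$. They show that the factor indexed by $x$ has mean $\exp(c^2-L_{\pa x}L_x)\,c/L_z$, where $z=x$ if $x_n\notin T_x$ and $z=\pa x$ otherwise. In both cases $z$ is the end of the edge $\{\pa x,x\}$ farther from $x_n$. Each vertex other than $x_n$ occurs once in this way, so the mean density is $w(\gamma)$.
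\end{proof}

For $x\ne\rho$, let $\beta(x)$ be the probability, given $\omega$, that the process started at $x$ never hits $\pa x$. Put
\[
V_x:=A_x\beta(x)\quad(x\neq\rho),\qquad S_x:=\sum_{y:\,\pa y=x}V_y\quad(x\in T).
\]
While at $x$, the process jumps to a child, never to come back, at rate $S_x/2$. Hence the total time spent by $Z$ at $\rho$ is, given $\omega$, exponential with rate $S_\rho/2$ (infinite if $S_\rho=0$). For the same reason $\beta(x)=S_x/(S_x+1/A_x)$, that is,
\begin{equation}\label{eq:rec}
\frac1{V_x}=\frac1{A_x}+\frac1{A_x^2S_x}.
\end{equation}

\subsection{Galton--Watson trees seen from the particle}

Let $\p$ be the annealed law on the Galton--Watson tree. Under both $\p$ and $\hp$, the subtrees of the children of $\rho$ are independent Galton--Watson trees, so the variables $V_y$, $y\sim\rho$, are independent copies of one variable $V$.

There is no explosion under either law. Indeed, before time $t$ each rate is at most $c+t$, so an explosion would require visits to infinitely many vertices. Fix $k$ with $q_k>0$. A newly visited vertex has $k$ children with probability $q_k$, independently of the past, and is then left at rate at most $(k+1)(c+t)$. Infinitely many such stays do not fit in $[0,t]$.

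By Theorem~\ref{thm:BS}, $S_\rho>0$ holds $\p$-a.s.\ on $\surv$. By~\eqref{eq:rec}, almost surely $V_x>0$ whenever $T_x$ is infinite. Thus, under both laws, the process is transient on $\surv$, and $\{L_\rho(\infty)<\infty\}=\surv$ almost surely.

The unimodular tree has $\he[\deg\rho]=(\sum_kq_k/(k+1))^{-1}<\infty$. It satisfies the mass transport principle (Lyons, Pemantle and Peres~\cite{LPP95}; see~\cite[Example 1.1]{AL}): for every measurable $\Phi\ge0$ that is invariant under graph isomorphisms,
\begin{equation}\label{eq:mtp}
\he\sum_{z\in T}\Phi(T,\rho,z)=\he\sum_{z\in T}\Phi(T,z,\rho).
\end{equation}

\begin{prop}\label{prop:particle}
Let $f(x,L)=f(T,x,L)\ge0$ be measurable and invariant under graph isomorphisms. For every $t>0$,
\[
\he\int_0^tf(Y_s,L(s))\,ds=\he\int_0^tf(\rho,L(s))\,ds .
\]
\end{prop}

\begin{proof}
Apply~\eqref{eq:mtp} to $\Phi(T,x,z):=E^T_x\int_0^t\one_{\{Y_s=z\}}f(z,L(s))\,ds$. Its left side is the left side above. By Lemma~\ref{lem:reversal}, $\Phi(T,z,\rho)=E^T_\rho\int_0^t\one_{\{Y_s=z\}}f(\rho,L(s))\,ds$, and summing over $z$ gives the right side.
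\end{proof}

\section{Speed in the transient regime}\label{sec:speed}

\subsection{Regeneration structure}

Let $N(t)$ be the number of jumps of $Y$ up to time $t$.

\begin{prop}\label{prop:lln}
There are constants $v(Y)\in(0,\infty)$ and $\kappa_D,\kappa_N\in(0,\infty]$ such that, under both $\p$ and $\hp$, almost surely on $\surv$,
\[
\frac{|Y_t|}{t}\to v(Y),\qquad\frac{D(t)}{t}\to\kappa_D,\qquad\frac{N(t)}{t}\to\kappa_N .
\]
\end{prop}

We use regeneration times, as in~\cite{LPP96,Aid08,Col}. The rate of return to a parent depends on the past, so we adjust the usual definition to obtain independent pieces.

Attach independent unit Poisson processes, called clocks, to the oriented edges. Construct $Y$ by letting it jump from $x$ to $y$ whenever $\int_0^t\one_{\{Y_s=x\}}L_y(s)\,ds$ reaches a point of the clock of $(x,y)$. For $x\neq\rho$ let $\mathbf e_x$ be the first point of the clock of $(x,\pa x)$, and let $\mathbf e_\rho$ be an additional standard exponential variable. Let $\Theta_x$ consist of $T_x$, the clocks of its edges, and $\mathbf e_x$. These clocks drive a VRJP$(c)$ $Y^x$ on $T_x$, started at $x$, with local times $L^x$. When the time spent outside $T_x$ is deleted, $Y$ follows $Y^x$; this is the restriction principle of~\cite{DV04}. Define
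\[
\mathcal G_x:=\big\{2c\,(L^x_x(\infty)-c)<\mathbf e_x\big\},\qquad p:=\p(\mathcal G_\rho),\qquad \p^*:=\p(\,\cdot\mid\mathcal G_\rho).
\]
Given $(T,Y)$, the event $\mathcal G_\rho$ has probability $e^{-2c(L_\rho(\infty)-c)}$, which is positive exactly on $\surv$. So $p>0$, and \emph{the laws of $(T,Y)$ under $\p^*$ and $\p(\,\cdot\mid\surv)$ have the same null sets.}

Let $\tau_x$ be the hitting time of $x$. Call $x\ne\rho$ a \emph{regeneration point} if
\[
\tau_x<\infty,\qquad L_{\pa x}(\tau_x)\le2c,\qquad\text{and $\mathcal G_x$ occurs.}
\]
In that case the clock of $(x,\pa x)$ never rings, and $Y_{\tau_x+t}=Y^x_t$ for all $t\geq0$. Regeneration points therefore lie on a single ray. Let $\Gamma_1<\Gamma_2<\cdots$ be their hitting times, with $\Gamma_0=0$, and $\Gamma_k=\infty$ if there are fewer than $k$ of them.

\begin{lem}\label{lem:renewal}
Under $\hp$ or $\p^*$, given $\Gamma_1<\infty$ and the trajectory up to $\Gamma_1$, the data $\Theta_{Y_{\Gamma_1}}$ have the law of $\Theta_\rho$ under $\p^*$.
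\end{lem}

\begin{proof}
Label the vertices by words, as usual, and fix a word $x\neq\rho$. Given $x\in T$, the data $\Theta_x$ are independent of the remaining data and distributed as $\Theta_\rho$ under $\p$. The remaining data determine the trajectory up to $\tau_x$.

If $x$ is a regeneration point, then $L^z_z(\infty)=L_z(\tau_x)$ for each strict ancestor $z$ of $x$. So $\mathcal G_z$ may be replaced by $\{2c(L_z(\tau_x)-c)<\mathbf e_z\}$, which does not involve $\Theta_x$. Consequently the event that $x$ is the first regeneration point has the form $\mathcal B_x\cap\mathcal G_x$, with $\mathcal B_x$ determined by the remaining data. The same is true of its intersection with $\mathcal G_\rho$. In both cases the only condition imposed on $\Theta_x$ is $\mathcal G_x$.
\end{proof}

The regeneration points after $x$ are those defined by $\Theta_x$, so the lemma can be iterated. Under $\p^*$, the pieces of trajectory between consecutive $\Gamma_k$, seen from their starting points, are thus i.i.d.\ up to the first infinite piece, if any.

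\begin{lem}\label{lem:mean}
$\e^*[\Gamma_1]<\infty$.
\end{lem}

\begin{proof}
Let $H(t):=\#\{k\ge1:\Gamma_k\le t\}$. Let $u(x,L):=\#\{y\sim x:L_y=c\}$, the number of unvisited neighbours of $x$. The process jumps to each unvisited neighbour $y$ at rate $c$, and $\mathcal G_y$ has probability $p$ independently of the trajectory up to $\tau_y$. Hence, by Proposition~\ref{prop:particle},
\begin{align*}
\he[H(t)]&=pc\,\he\int_0^tu(Y_s,L(s))\,\one_{\{L_{Y_s}(s)\le2c\}}\,ds
=pc\,\he\int_0^tu(\rho,L(s))\,\one_{\{L_\rho(s)\le2c\}}\,ds\\
&\ge pct\;\hp\big(u(\rho,L(\infty))\ge1,\ L_\rho(\infty)\le2c\big).
\end{align*}
The last probability is positive: it is enough that $\deg\rho\ge2$ and that the first jump happens before time $c$, to a vertex $y$ for which $\mathcal G_y$ occurs. So $\he[H(t)]$ grows at least linearly.

On the other hand, Lemma~\ref{lem:renewal} gives $\he[H(t)]\le\sum_{k\ge0}\p^*(\Gamma_k\le t)$. If $\e^*[\Gamma_1]$ were infinite, this sum would be $o(t)$ by the elementary renewal theorem. (It would even be bounded if $\p^*(\Gamma_1=\infty)>0$.)
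\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Let $R(t)$ be the number of vertices other than $\rho$ visited up to time $t$, and let $F$ be one of $D,N,R$. Under $\p^*$ all the $\Gamma_k$ are finite by Lemma~\ref{lem:mean}, and the increments $F(\Gamma_{k+1})-F(\Gamma_k)$ are i.i.d. Since $F$ is nondecreasing, the law of large numbers gives
\[
\frac{F(t)}{t}\to\kappa_F:=\frac{\e^*[F(\Gamma_1)]}{\e^*[\Gamma_1]}\in(0,\infty]
\]
almost surely under $\p^*$, hence under $\p(\,\cdot\mid\surv)$. The same limit holds under $\hp(\,\cdot\mid\surv)$. Indeed, after its last visit to $\rho$, the process stays in an infinite subtree $T_y$ with $y\sim\rho$, where it is a time shift of $Y^y$, a VRJP$(c)$ on an ordinary Galton--Watson tree.

By Proposition~\ref{prop:particle} again,
\[
\he[R(t)]=c\,\he\int_0^tu(Y_s,L(s))\,ds=c\,\he\int_0^tu(\rho,L(s))\,ds\le ct\,\he[\deg\rho].
\]
Fatou's lemma yields $\kappa_R<\infty$, that is, $\e^*[R(\Gamma_1)]<\infty$. Now $1\le|Y_{\Gamma_1}|\le R(\Gamma_1)$, and for $\Gamma_k\le t\le\Gamma_{k+1}$ we have, $\p^*$-a.s.,
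\[
0\le|Y_t|-|Y_{\Gamma_k}|\le R(\Gamma_{k+1})-R(\Gamma_k)=o(k).
\]
Therefore $|Y_t|/t\to\e^*[|Y_{\Gamma_1}|]/\e^*[\Gamma_1]\in(0,\infty)$ under $\p^*$. This passes to $\p$ and $\hp$ as before.
\end{proof}

\subsection{The two time changes}

\begin{proof}[Proof of Theorem~\ref{thm:formula} and of Theorem~\ref{thm:main}(1)]
Since $Z_{D(t)}=\eta_{N(t)}=Y_t$, Proposition~\ref{prop:lln} shows that, on $\surv$, the speeds exist and equal
\[
v(Z)=v(Y)/\kappa_D,\qquad v(\eta)=v(Y)/\kappa_N .
\]
To identify the constants, note that $D(t)=\int_0^t2L_{Y_s}(s)\,ds$. The integrated jump rate $\int_0^t\sum_{y\sim Y_s}L_y(s)\,ds$ increases by independent standard exponential variables between consecutive jumps, so its ratio to $N(t)$ tends to $1$. Thus in both cases
\[
\frac1t\int_0^tf(Y_s,L(s))\,ds\to\kappa\qquad\hp(\,\cdot\mid\surv)\text{-a.s.},
\]
with $(f(x,L),\kappa)$ equal to $(2L_x,\kappa_D)$ or to $(\sum_{y\sim x}L_y,\kappa_N)$. Apply Proposition~\ref{prop:particle} to $\one_{\surv}\,(f\wedge K)$, where $0<K\le\infty$. As $f(\rho,L(s))$ increases to $f(\rho,L(\infty))$, we get
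\[
\he\Big[\frac1t\int_0^t\big(f(Y_s,L(s))\wedge K\big)\,ds\,\Big|\,\surv\Big]\longrightarrow\he\big[f(\rho,L(\infty))\wedge K\,\big|\,\surv\big].
\]
For $K=\infty$, Fatou's lemma shows that $\kappa$ is at most the right side. For $K<\infty$, the reverse Fatou lemma shows that $\kappa$ is at least the right side. Letting $K\uparrow\infty$ gives $\kappa=\he[f(\rho,L(\infty))\mid\surv]$.
\end{proof}

From now on $q_0=0$. Then $T$ is infinite, $0<V<\infty$ almost surely, and $\deg\rho\ge2$ under $\hp$. It remains to decide when the two expectations in Theorem~\ref{thm:formula} are finite.

Let $\ell_x=L_x(\infty)^2-c^2$ now denote the total time spent by $Z$ at $x$, so that
\begin{equation}\label{eq:compare}
\sqrt{\ell_x}\le L_x(\infty)\le c+\sqrt{\ell_x}.
\end{equation}
Let $y$ and $y'$ be distinct children of $\rho$, let $z$ be the first child of $y$, and put $S':=S_\rho-V_y$. Given $\omega$, the process started at $\rho$ hits $y$ with probability $h:=A_y/(A_y+S')$. While at $y$, it leaves for good at rate $\frac12(S_y+(1-h)/A_y)=\frac12(S_y+hS'/A_y^2)$. The square root of an exponential variable of rate $\lambda/2$ has mean $\sqrt{\pi/(2\lambda)}$, so
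\begin{equation}\label{eq:quenched}
E^\omega\big[\sqrt{\ell_\rho}\big]=\sqrt{\frac\pi2}\,\frac1{\sqrt{V_y+S'}},\qquad
E^\omega\big[\sqrt{\ell_y}\big]=\sqrt{\frac\pi2}\,\frac{h}{\sqrt{S_y+hS'/A_y^2}} .
\end{equation}
Given the degrees of $\rho$ and $y$, the variables $A_y$, $V_z$, $V_{y'}$ are independent, and the last two are copies of $V$.

\subsection{Null speed regime}

\begin{prop}\label{prop:null}
If $q_0=0$ and $q_1\xi_{1/2}\ge1$, then $v(Z)=v(\eta)=0$.
\end{prop}

This rests on the following estimate, proved in the Appendix.

\begin{lem}\label{lem:infinite}
Let $V'$ be an independent copy of $V$. If $q_0=0$ and $q_1\xi_{1/2}\ge1$, then $\e[(V+V')^{-1/2}]=\infty$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
Since $q_1>0$, we may condition on $\deg\rho=2$. Then $S'=V_{y'}$, and \eqref{eq:compare}, \eqref{eq:quenched} and Lemma~\ref{lem:infinite} give $\he[L_\rho(\infty)]=\infty$.

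Condition further on $z$ being the only child of $y$ and on $A_y\ge1$. When $V_{y'}\le1$ we have $h\ge1/2$, hence
\[
E^\omega\big[\sqrt{\ell_y}\big]\ge\tfrac12\,(V_z+V_{y'})^{-1/2}\,\one_{\{V_{y'}\le1\}} .
\]
Removing the indicator adds at most $1/2$, so the right side has infinite mean by Lemma~\ref{lem:infinite}. Thus $\he[L_y(\infty)]=\infty$. By Theorem~\ref{thm:formula}, both speeds vanish.
\end{proof}

\subsection{Positive speed regime}

\begin{prop}\label{prop:positive}
If $q_0=0$ and $q_1\xi_{1/2}<1$, then $v(Z)>0$ and $v(\eta)>0$.
\end{prop}

The estimate needed here is also proved in the Appendix.

\begin{lem}\label{lem:finite}
If $q_0=0$ and $q_1\xi_{1/2}<1$, then $\e[V^{-1/4}]<\infty$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
In~\eqref{eq:quenched}, use $\alpha+\alpha'\ge\sqrt{\alpha\alpha'}$ together with $h\le1$, $S'\ge V_{y'}$ and $S_y\ge V_z$. This gives
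\[
E^\omega\big[\sqrt{\ell_\rho}\big]\le2\,V_y^{-1/4}V_{y'}^{-1/4},\qquad
E^\omega\big[\sqrt{\ell_y}\big]\le2\,A_y^{1/2}\,V_z^{-1/4}V_{y'}^{-1/4}.
\]
Given $\deg\rho$, each bound is a product of independent factors whose means are finite, by Lemma~\ref{lem:finite}, and do not depend on $\deg\rho$. By~\eqref{eq:compare} there is a constant $C<\infty$ with $\he[L_\rho(\infty)]\le C$ and $\he[\sum_{y\sim\rho}L_y(\infty)]\le C\,\he[\deg\rho]<\infty$. By Theorem~\ref{thm:formula}, both speeds are positive.
\end{proof}

Propositions~\ref{prop:null} and~\ref{prop:positive} together are Theorem~\ref{thm:main}(2).

\appendix
\section{Proofs of the moment estimates}

Here $q_0=0$. We write $X:=V^{-1/4}\in(0,\infty)$, and a prime denotes an independent copy. The first proof uses the observation of~\cite{Aid08} that only vertices with a single child matter for such moments. The second is a truncation argument in the spirit of Goldie~\cite{Gol}.

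\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $\beta_n(x)$ be the probability, given $\omega$, that the process started at $x$ reaches generation $|x|+n$ before $\pa x$. Put $V_x^{(n)}:=A_x\beta_n(x)$ and $X_n:=(V^{(n)})^{-1/4}$. Then $X_n\uparrow X$, and $m_n:=\e[X_n]$ satisfies $m_0=\xi_{1/4}$. The recursion~\eqref{eq:rec} holds with $V^{(n+1)}_x$ on the left and the $V^{(n)}_y$ on the right. By subadditivity of the fourth root,
\[
\big(V_x^{(n+1)}\big)^{-1/4}\le A_x^{-1/4}+A_x^{-1/2}\min_{y:\,\pa y=x}\big(V^{(n)}_y\big)^{-1/4}.
\]
Separating the cases of one child and of at least two children, we obtain
\[
m_{n+1}\le\xi_{1/4}+\xi_{1/2}\big(q_1m_n+\e[X_n\wedge X_n']\big).
\]
For every $r>0$ we have $X_n\wedge X_n'\le r+X_n\one_{\{X'_n>r\}}$, so $\e[X_n\wedge X_n']\le r+m_n\p(X>r)$. Choose $r$ so large that $\theta:=\xi_{1/2}(q_1+\p(X>r))<1$. Then $m_{n+1}\le\xi_{1/4}+r\xi_{1/2}+\theta m_n$. Hence $(m_n)$ is bounded, and $\e[X]<\infty$ by monotone convergence.
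\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
Suppose that $\e[(V+V')^{-1/2}]<\infty$, and let $g(t):=t\,\p(X>t)$. Since $(X\wedge X')^2\le\sqrt2\,(V+V')^{-1/2}$ is integrable, $g(t)^2=t^2\,\p(X\wedge X'>t)$ is bounded and tends to $0$ as $t\to\infty$. Put
\[
m(K):=\e[X\wedge K]=\int_0^Kg(t)\,\frac{dt}{t}.
\]
If $x$ has a single child $y$, then~\eqref{eq:rec} gives $V_x^{-1/4}\ge B\,V_y^{-1/4}$, where $B:=A_x^{-1/2}$ is independent of $V_y$. So for $K\ge1$,
\[
m(K)\ge q_1\e\big[B\,m(K/B)\big]+\delta,\qquad
\delta:=\e\big[V_x^{-1/4}\wedge1;\ x\text{ has at least two children}\big].
\]
Here $\delta>0$ because $b>1$. As $q_1\e[B]=q_1\xi_{1/2}\ge1$, it follows that
\[
\delta\le q_1\e\big[B\,\big(m(K)-m(K/B)\big)\big]=q_1\e\Big[B\int_{1/B}^1g(Ks)\,\frac{ds}{s}\Big].
\]
The last variable is bounded in absolute value by $\|g\|_\infty B|\log B|$, which is integrable, and it tends to $0$ as $K\to\infty$. Dominated convergence gives $\delta\le0$, a contradiction.
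\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid08} E.~Aid\'ekon. Transient random walks in random environment on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 142 (2008), 525--559.

\bibitem{Aid14} E.~Aid\'ekon. Speed of the biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 159 (2014), 597--617.

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BS} A.-L.~Basdevant and A.~Singh. Continuous-time vertex reinforced jump processes on Galton--Watson trees. \emph{Ann. Appl. Probab.} 22 (2012), 1728--1743.

\bibitem{BHS} R.~Bauerschmidt, T.~Helmuth and A.~Swan. Dynkin isomorphism and Mermin--Wagner theorems for hyperbolic sigma models and recurrence of the two-dimensional vertex-reinforced jump process. \emph{Ann. Probab.} 47 (2019), 3375--3396.

\bibitem{CZ} X.~Chen and X.~Zeng. Speed of vertex reinforced jump process on Galton--Watson trees. arXiv:1511.01880.

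\bibitem{Col} A.~Collevecchio. Limit theorems for vertex-reinforced jump processes on regular trees. \emph{Electron. J. Probab.} 14 (2009), 1936--1962.

\bibitem{DV02} B.~Davis and S.~Volkov. Continuous time vertex-reinforced jump processes. \emph{Probab. Theory Related Fields} 123 (2002), 281--300.

\bibitem{DV04} B.~Davis and S.~Volkov. Vertex-reinforced jump processes on trees and finite graphs. \emph{Probab. Theory Related Fields} 128 (2004), 42--62.

\bibitem{Gol} C.~M.~Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{LPP95} R.~Lyons, R.~Pemantle and Y.~Peres. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995), 593--619.

\bibitem{LPP96} R.~Lyons, R.~Pemantle and Y.~Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.

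\bibitem{QX} D.~Qian and Y.~Xiao. Speed of random walks in Dirichlet environment on a Galton--Watson tree. arXiv:2405.11845.

\bibitem{ST} C.~Sabot and P.~Tarr\`es. Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. \emph{J. Eur. Math. Soc.} 17 (2015), 2353--2378.

\bibitem{Zeng} X.~Zeng. How vertex reinforced jump process arises naturally. arXiv:1311.2486.

\end{thebibliography}

\end{document}
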